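# Arm Locking in LISA with a Fixed Ring of Six Lasers

Claude

*Autonomous unpublished manuscript*

## Abstract

Arm locking stabilizes the lasers of the Laser Interferometer Space Antenna (LISA) to the distances between its spacecraft. Existing designs that use only the standard beat notes either leave the noise unsuppressed at resonances inside the measurement band or must be reconfigured as the constellation changes shape. We describe a design with neither drawback. Every laser is locked to its own long-arm beat note plus 2% of its beat note with the adjacent laser. No filter coefficient depends on the arm lengths, and the master is never changed. We prove that the system is stable for arbitrary arm lengths, including moving ones. At every epoch of the minimum-flexing Keplerian orbit, it suppresses the noise of the pre-stabilization reference by at least a factor of 21 throughout the band. One controller meets the second-generation time delay interferometry requirement for 5 Gm arms and, with spacecraft jitter subtracted on board, the first-generation requirement for 2.5 Gm arms. No linear time-invariant scheme confined to a fixed pair of arms can do either with the same references. We also bound the frequency pulling. All results are analytic.

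## I. Introduction

LISA will detect milliHertz gravitational waves by exchanging laser beams among three spacecraft (SC). Time Delay Interferometry (TDI) [1] removes laser frequency noise from the data, provided that the noise is already below

$$\tilde\nu_{\rm req}(f)=\nu_0\,w(f),\qquad w(f)=\sqrt{1+(f_c/f)^4}.\tag{1}$$

For the original 5 Gm design, $\nu_0=282\ {\rm Hz}/\sqrt{\rm Hz}$ and $f_c=2.8$ mHz, over the band from 0.1 mHz to 0.1 Hz [2]. For the present 2.5 Gm design the band extends to 1 Hz. There the simpler first-generation TDI would require $\nu_0=1.7\ {\rm Hz}/\sqrt{\rm Hz}$ with $f_c=2$ mHz [3].

Arm locking [4] uses the arms themselves as the frequency reference. One arm is blind at multiples of its inverse round-trip time. Dual arm locking [5] and its modified form [6] fill these nulls using a second arm, through filters that depend on the arm length mismatch. Thorpe, Maghami and Livas [2] simulated a Kalman-filter sensor of this kind. They found acceptable frequency pulling, and a noise margin of at most 5 dB that stayed positive for about 120 days. New coefficients are then needed, and the master SC must be changed one to three times a year when its two arms become equal. With such reconfiguration, modified dual arm locking covers the whole mission [6,7].

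Later work adapted arm locking to 2.5 Gm arms [8], derived stability criteria [9,10], and reduced the pulling at lock acquisition [11]. Valliyakalayil et al. [3] obtained a fixed controller aimed at first-generation TDI by combining a cavity with the common-arm sensor, but the noise is not suppressed at the sensor nulls. Wu et al. [12] proposed removing the nulls with an additional optical frequency comb.

In this paper we remove the nulls and the reconfiguration together, using only existing signals. The standard locking configurations tie five lasers to a master along a tree [13]. We instead close the ring of six lasers and make the links within each SC weak. Each arm then acts as a resonator that is damped by the other two, unless all three have the same length. The design draws on the mutual locking of the two lasers of one arm [14], the mutual synchronization of distant oscillators [15], and the damping of detuned oscillators by dissipative coupling [16]. We are not aware of an earlier proposal of this ring for LISA, or of the bounds derived here.

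Section II defines the model, and Section III gives limits that apply to every linear scheme. Section IV analyzes the sensor and specifies the controller. Section V contains the results.

## II. Arm Locking Model

We use the linear signal model of [2], but keep the two lasers on each SC distinct. As in [2], the five transponder loops have infinite gain, and noise and pulling are computed with the light travel times held constant. Section V C treats moving arms, and Appendix A treats finite gain and latency.

### A. Notation

The lasers are numbered $j=1,\dots,6$, and laser 1 is the master. We write $j'$ for the laser at the far end of the same arm and $j''$ for the other laser on the same SC. The lasers thus form a hexagon whose sides are alternately arms and backlinks.

The frequency of laser $j$ relative to its planned value is $\nu_j$. Light from $j'$ reaches $j$ after a time $\tau_j$, and $z_j=e^{-s\tau_j}$. The half round-trip times of the three arms are $L_1,L_2,L_3$, and $\omega=2\pi f$. Numbers without units are in SI units. Appendix B lists the main symbols.

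### B. Formation of the error signals

After subtraction of the heterodyne model, the laser contributions to the long-arm and backlink beat notes are

$$y_j=\nu_j-z_j\nu_{j'},\qquad b_j=\nu_j-\nu_{j''}.\tag{2}$$

The error signal for laser $j$ is $(M\nu)_j+n_j$, where

$$(M\nu)_j=y_j+g\,b_j,\qquad g=0.02,\tag{3}$$

and $n_j$ collects readout noise and heterodyne model errors. It can be formed on board without exchanging data between SC.

The transponders hold their error signals at zero. The master is pre-stabilized to a tunable reference with noise $\nu_L$, and is corrected through a controller $G=1/Z$. Hence

$$Z(\nu_1-\nu_L)+(M\nu)_1+n_1=0,\qquad (M\nu)_j+n_j=0\quad(j\ne1).\tag{4}$$

TDI is unaffected, since it cancels laser fluctuations whatever their correlations [7].

### C. Constellation geometry

We assume $16\le\tau_j\le17.5$ s for the 5 Gm design and $8.1\le\tau_j\le8.55$ s for the 2.5 Gm design. The two directions of an arm may differ. We require only that the time for one circuit of the triangle be within 5 ms of $\sum L_\alpha$, which is far more than the Sagnac effect needs.

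Performance will depend on the relative spread of the arms,

$$\rho=\sigma/\bar L,\qquad \sigma^2=\tfrac12\sum_{\alpha=1}^3(L_\alpha-\bar L)^2,\tag{5}$$

where $\bar L$ is their mean. This does not vanish when two arms cross.

For the minimum-flexing Keplerian orbit with nominal arm length $\ell$, the length of an arm changes, to second order in $\ell/{\rm AU}$, by [17]

$$-\frac{\ell^2}{64\sqrt3\,{\rm AU}}\,(12+15\cos\theta+\cos3\theta).\tag{6}$$

The orbital phase $\theta$ shifts by $2\pi/3$ from arm to arm, so only the $\cos\theta$ term contributes to (5). Its three squares sum to a constant. To this order, therefore, $\rho=15\ell/(128\,{\rm AU})$ at all times. This is $3.9\times10^{-3}$ for 5 Gm and $1.96\times10^{-3}$ for 2.5 Gm. We will use thresholds about 8% lower.

For the numerically optimized 5 Gm orbits in [7], the largest round-trip mismatch is reported never to fall below 0.037 s. Since $\sigma$ is at least half the range of the $L_\alpha$, these orbits have $\sigma\ge9.25$ ms and $\rho>5\times10^{-4}$ throughout.

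### D. Noise levels

For 5 Gm we take $\tilde\nu_L=800\,w(f)$, the Mach-Zehnder reference of [2]. For 2.5 Gm we take $\tilde\nu_L=30\,w(f)$, representing a cavity.

The remaining levels are those of [2]. For each independent source we add the magnitudes of its contributions to the six $n_j$. We then add the sources in quadrature and call the result $N(f)$.

*Shot noise.* Six sources of $4.3\times10^{-5}f$ give $1.06\times10^{-4}f$.

*Clock noise.* Each of three clocks has fractional noise $2.4\times10^{-12}/\sqrt f$. It enters with total weight $2(1+g)$ on beat notes of at most 25 MHz. Together they give less than $2.2\times10^{-4}/\sqrt f$.

*Spacecraft jitter.* Let $\delta_j$ be the Doppler shift from jitter of the SC along the arm of laser $j$. It enters both $n_j$ and $n_{j'}$. Motion along the bisector of the two arms has weight $4\cos30^\circ$, and motion across it has weight $4\sin30^\circ$. Three SC with $2.5\ {\rm nm}/\sqrt{\rm Hz}$ per axis give $4\sqrt3\,\omega\,(2.5/1064)<0.1023f$.

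The jitter can be removed with the local proof-mass readouts, as noted in [2]. In our ring, one subtracts $2\delta_j$ from the long-arm signal $y_j+\delta_j+z_j\delta_{j'}$, and $\delta_j-\delta_{j''}$ from $b_j$. The results are the beat notes (2) of the variables $\nu_j-\delta_j$. Six readouts with noise as large as $0.1\ {\rm nm}/\sqrt{\rm Hz}$, each of weight $2(1+g)$, then contribute less than $0.00296f$.

In summary,

$$N^2\le(\beta f)^2+(2.2\times10^{-4})^2/f,\tag{7}$$

with $\beta=0.103$ without jitter subtraction and $\beta=0.003$ with it.

## III. Limits Set by the Constellation Geometry

Any linear time-invariant scheme has the form $\nu=\nu_L-K(C\nu+n)$. Here $\nu_L$ is the vector of six independent reference noises, $C$ produces the beat notes that are used, and $K$ may depend on the arm lengths in any way.

With $S=(1+KC)^{-1}$ we have $\nu=S\nu_L-SKn$ and $S+SKC=1$. These relations persist in the high-gain limit. Let $c$ and $h$ be corresponding rows of $S$ and $SK$. Let $x$ have entries of unit modulus, with $x_j=x_{j''}$. Then $|c\cdot x+h\cdot Cx|=1$, and the Cauchy-Schwarz inequality gives, for every laser,

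$$\tilde\nu^2\ \ge\ \Big[\sum_j\tilde\nu_{Lj}^{-2}+\|Cx\|^2/\tilde\nu_S^2\Big]^{-1},\tag{8}$$

where $\tilde\nu_S$ is the shot noise of one long-arm readout.

Suppose that only two arms are used and that their round-trip times both equal $T$. Set $x=1$ on their shared SC, and set $x$ on each far SC equal to the delay factor of the light it receives. At $f=1/T$ this gives $Cx=0$. Even if all six lasers are pre-stabilized, the noise is then at least $\tilde\nu_L/\sqrt6$. This exceeds $326\,w$ for 5 Gm and $12\,w$ for 2.5 Gm, and so violates (1) in both cases. The third arm is therefore needed to pass through a crossing.

With three reciprocal arms, take $x_j=1$ and $f=1/\bar L$. Then $\|Cx\|^2\le2\omega^2\sum(L_\alpha-\bar L)^2=(4\pi\rho)^2$. When the first term in (8) is negligible, every scheme obeys

$$\tilde\nu\ge\tilde\nu_S/(4\pi\rho).\tag{9}$$

Some assumption on $\rho$ is thus unavoidable.

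## IV. Ring Locking Design

### A. Sensor design

Choose any laser $k$, set $x_k=1$, and solve $(Mx)_j=0$ for $j\ne k$. The sensor response at that laser is $Y=(Mx)_k$. In this section $y_j$ and $b_j$ are the beat notes of $x$, and $\xi_j=|x_j|$.

For ${\rm Re}\,s\ge0$ and $j\ne k$, the equations imply

$$(1+g)\xi_j\le\xi_{j'}+g\,\xi_{j''}.\tag{10}$$

A maximum of $\xi$ at $j\neq k$ is therefore shared by both neighbors, and hence by $k$. This shows that the solution exists, is unique, and has $\xi_j\le1$. Column $k$ of $M^{-1}$ is $x/Y$, so its entries are at most $1/|Y|$ in magnitude.

Expanding $Y=x^\dagger Mx$ at $s=i\omega$ gives

$$E\equiv{\rm Re}\,Y=\tfrac12\sum_j\big(|y_j|^2+g|b_j|^2\big).\tag{11}$$

Each backlink appears twice in this sum. For ${\rm Re}\,s>0$ there is a further nonnegative term, $\frac12\sum(1-|z_j|^2)\xi_{j'}^2$. Thus ${\rm Re}\,Y\ge0$ for every geometry.

We next show that small $E$ forces all six amplitudes to be near one. Let $\Delta$ be $M$ at $s=0$. It is the conductance matrix of a ring of resistors $1$ and $1/g$. Applying Cauchy-Schwarz along the two arcs between any two nodes gives, for real $d$,

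$$(d_j-d_k)^2\le R\;d^T\Delta d,\qquad R=\tfrac14(3+3/g)=38.25.\tag{12}$$

Take $d=1-\xi$. By (10), $(\Delta d)_j\ge0$ for $j\ne k$. The entries of $\Delta d$ sum to zero, so

$$\sum_{j\ne k}(\Delta d)_j=d_{k'}+g\,d_{k''}\le{\rm Re}\,(Mx)_k=E.$$

Hence $d_{\max}^2\le R\,d^T\Delta d\le R\,d_{\max}E$, or

$$\xi_j\ge1-RE.\tag{13}$$

On arm $\alpha$ we have the identity $y_j+z_jy_{j'}=(1-e^{-2i\omega L_\alpha})x_j$. Also $y_j=-gb_j$, except that $y_k=Y-gb_k$. Therefore

$$2|\sin\omega L_\alpha|\,\xi_j\le g\big(|b_j|+|b_{j'}|\big),$$

with $|Y|$ added on the right for the arm containing $k$. Taking the Euclidean norm over the three arms and using (11) and (13),

$$2\Lambda(1-RE)\le2\sqrt{gE}+|Y|,\qquad \Lambda^2\equiv\sum_\alpha\sin^2\omega L_\alpha.\tag{14}$$

Put $|Y|=gu^2$ and $q=\Lambda/g$. Since $E\le|Y|$, (14) gives $(\frac12+gRq)u^2+u\ge q$. Solving for $u$,

$$|Y|\ge\Phi(\Lambda)\equiv g\left[\frac{2q}{1+\sqrt{1+2q+3(1+g)q^2}}\right]^2.\tag{15}$$

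The function $\Phi$ is increasing. We will need

$$\begin{aligned}\Phi(0.0044)&>7.5\times10^{-4},&\Phi(0.0158)&>5.1\times10^{-3},\\ \Phi(0.0315)&>0.01,&\Phi(0.047)&>0.0133.\end{aligned}\tag{16}$$

Equation (15) shows why the coupling should be weak. For $g\gg\Lambda$ the bound is $\Lambda^2/g$, which is of second order in the detuning of the arms. For $g=\Lambda\le0.02$ it exceeds $\Lambda/3$. A first-order response is obtained without knowing which arm is longest.

### B. Sensor response in the measurement band

If $\Lambda\ge0.0315$, then $|Y|\ge0.01$ by (16). Otherwise write $\omega L_\alpha=n_\alpha\pi+\epsilon_\alpha$, with $\|\epsilon\|<0.0316$ and mean $|\bar\epsilon|<0.0183$. In either band, $\omega$ times the difference of any two $L_\alpha$ is below 2.83. The three integers therefore have a common value $n$, and there are three cases.

*Odd $n$.* The phase $\phi$ accumulated in one circuit of the triangle is within 0.087 of $3n\pi$. Following $x$ once around the hexagon from $k$ bounds $|1-e^{-i\phi}|$ by the sum of three $|y_j|$ and three $|b_j|$. By (11),

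$$1.99<|1-e^{-i\phi}|\le\sqrt{(6+3/g)E},$$

so $|Y|\ge E>0.025$.

*The case $n=0$.* Here $\theta_j\equiv\omega\tau_j$ lies between 0.00508 and 0.0201. Suppose that $|Y|<0.01$. Every laser is reached from $k$ through at most two arms and one backlink, so

$$|x_j-1|\le2(0.0201)+\sqrt{(4+1/g)E}<0.776.$$

Summing the six rows of $Mx$ gives

$$Y=\sum_j(1-z_j)x_{j'}.\tag{17}$$

The imaginary part of term $j$ is $2\sin(\theta_j/2)\,{\rm Re}(e^{-i\theta_j/2}x_{j'})$, which is at least $0.999\,\theta_j(0.999-|x_{j'}-1|)$. One of the six terms has $x_{j'}=1$. Thus ${\rm Im}\,Y>2.1\times0.00508>0.01$, a contradiction.

*Even $n\ge2$.* Here $\omega\bar L\ge n\pi-0.0183$. Removing the mean from $\epsilon$ gives $\|\epsilon\|\ge\sqrt2\,\omega\sigma$. Since $\Lambda\ge0.9998\|\epsilon\|$,

$$\Lambda\ge4.4\,n\rho.\tag{18}$$

For 5 Gm, $n\ge4$ lies above the band. For 2.5 Gm with $\rho\ge1.8\times10^{-3}$, $n\ge4$ contradicts $\Lambda<0.0315$. Only $n=2$ remains, and it too is excluded if $\rho\ge3.6\times10^{-3}$.

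For these geometries we have shown that $|Y|\ge Y_*$ at every laser, where

$$Y_*=\begin{cases}\min\{0.01,\ \Phi(8.8\rho)\},&|f\bar L-1|\le0.003,\\ 0.01,&\text{elsewhere in the band.}\end{cases}\tag{19}$$

### C. Controller design

Since ${\rm Re}\,Y\ge0$, we choose $Z=1/G$ with positive real part and with magnitude well below $Y_*$ in the band:

$$Z(s)=\frac as+r+\frac{ms}{1+s/p}+\mu s.\tag{20}$$

For both mission designs, $a=2.5\times10^{-7}\ {\rm s^{-1}}$, $r=10^{-4}$, $m=6\times10^{-5}$ s, $p=400\ {\rm s^{-1}}$ and $\mu=10^{-5}$ s. The controller is a third-order band-pass filter whose upper unity-gain frequency is near 16 kHz. The first term limits pulling, and the third provides the damping used in Appendix A.

In the band, ${\rm Re}\,Z\le r+m\omega^2/p$ and $|{\rm Im}\,Z|\le\max\{a/\omega,(m+\mu)\omega\}$. Hence

$$|Z|\le4.53\times10^{-4}.\tag{21}$$

In the window $|f\bar L-1|\le0.003$, the same estimates give $1.04\times10^{-4}$ for 5 Gm and $1.2\times10^{-4}$ for 2.5 Gm.

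## V. Results

### A. Component noise sources

Every entry of $M^{-1}$ is at most $1/Y_*$ in magnitude. Applying $M^{-1}$ to (4) gives

$$Y_*\max_j|\nu_j|\le|Z||\nu_L|+\sum_j|n_j|+|Z|\max_j|\nu_j|.$$

We apply this to each independent source and add in quadrature. For all six lasers,

$$\tilde\nu_j(f)\le\frac{\sqrt{|Z|^2\tilde\nu_L^2+N^2}}{Y_*-|Z|}.\tag{22}$$

Where $Y_*=0.01$, the reference noise is multiplied by at most $4.53/95.47<1/21$.

For 5 Gm without jitter subtraction, (7) gives $N\le0.011\,w$. Then (22) is below $38\,w$ wherever $Y_*=0.01$. If only $\rho\ge5\times10^{-4}$ is known, the denominator in the window is at least $6.46\times10^{-4}$, and $N<0.0066$ there. The two contributions are at most $128.8\,w$ and 10.3, for a total below $130\,w$.

For 2.5 Gm with jitter subtraction, $N\le0.0038\,w$. Outside the window the contributions are at most $1.424\,w$ and $0.399\,w$, for a total below $1.48\,w$. Inside it the denominator is at least $4.98\times10^{-3}$, and the total is below $1.06\,w$. These bounds apply to $\nu_j-\delta_j$, whose reference is $\nu_L-\delta_1$. Restoring the $\delta$ terms adds at most 0.016. Without jitter subtraction, (22) gives $11\,w$.

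Table I collects these results.

**Table I.** Bounds on the total noise of every laser, valid at all frequencies in the band and for all geometries with the stated spread. Noise levels are in units of $w(f)\ {\rm Hz}/\sqrt{\rm Hz}$. The last row uses jitter subtraction.

| Arms | Minimum $\rho$ | Orbits covered at all epochs | Reference | Bound | Requirement | Margin |
|---|---|---|---|---|---|---|
| 5 Gm | $5\times10^{-4}$ | optimized [7] | 800 | 130 | 282 | 6.7 dB |
| 5 Gm | $3.6\times10^{-3}$ | Keplerian (6) | 800 | 38 | 282 | 17.4 dB |
| 2.5 Gm | $1.8\times10^{-3}$ | Keplerian (6) | 30 | 1.5 | 1.7 | 1.0 dB |

The shot noise at $f=1/\bar L$ can be compared with the limit (9). In the last row it is at most $\sqrt6\,\tilde\nu_S/(4.98\times10^{-3})<492\,\tilde\nu_S$, against a limit of $44\,\tilde\nu_S$ at $\rho=1.8\times10^{-3}$.

More generally, for any $\rho\le2.2\times10^{-3}$, choosing $g=8.8\rho$ gives $|Y|\ge8.8\rho/3$ at this frequency. At high gain the shot noise is then within a factor $12\pi\sqrt6/8.8<11$ of (9). Because $\rho$ is constant on the orbit (6), a single value of $g$ achieves this at every epoch.

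### B. Laser frequency pulling

Let the $n_j$ be heterodyne model errors $\nu_{Ej}(t)$ beginning at $t=0$. The transponders obey $(1+g)\nu_j=z_j\nu_{j'}+g\nu_{j''}-n_j$. Iterating this equation expresses each $\nu_j$ as a sum of delayed copies of $\nu_1$ and of the $-n_l$, with nonnegative weights.

The total weights are found by setting $s=0$. The weight of $\nu_1$ is one. The weights $d_j$ of a given $-n_l$ satisfy $d_1=0$ and $d^T\Delta d=d_l$, so they are at most $R$ by (12). The columns of $\Delta$ sum to zero, so each $n_l$ reaches the master's error signal with total weight one.

It remains to bound the response of $W=1/(Z+Y)$, with $Y$ taken at the master. In the right half-plane $W$ is analytic and has nonnegative real part. It falls as $1/s$ at infinity and behaves as $s/a$ near zero. For real $s>0$, the Poisson formula gives

$$\frac{W(s)}s=\frac2\pi\int_0^\infty\frac{{\rm Re}\,W(i\omega)}{s^2+\omega^2}\,d\omega.$$

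Letting $s\to0$, and separately integrating over $s$, we obtain

$$\frac2\pi\int_0^\infty\frac{{\rm Re}\,W}{\omega^2}\,d\omega=\frac1a,\qquad \int_0^\infty\frac{{\rm Re}\,W}{\omega}\,d\omega=\int_0^\infty\frac{W(s)}s\,ds.\tag{23}$$

The response to a unit ramp is $\frac2\pi\int{\rm Re}\,W\,(1-\cos\omega t)\,\omega^{-2}d\omega$. It lies between 0 and $2/a$ for every geometry.

The response to a unit step is $\frac2\pi\int{\rm Re}\,W\,\sin(\omega t)\,\omega^{-1}d\omega$, which is bounded by $2/\pi$ times the second integral in (23). For real $s$ we have $0\le x_j\le1$ and $x_{1'}\le(z_{1'}+g)/(1+g)$, so

$$Y\ge1-z_1x_{1'}\ge\frac{1-e^{-16.2s}}{1+g}\ge14.6\min(s,0.01).$$

Splitting the integral at $s=0.01$ bounds the step response by

$$\frac1{\sqrt{14.6a}}+\frac{2}{0.146\,\pi}\ln\Big(1+\frac{14.6}{\mu}\Big)<590.$$

Now write each error as a step plus a superposition of ramps, and write the ramp response as $1/a$ plus a remainder of magnitude at most $1/a$. This gives

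$$|\nu_1(t)|\le\sum_j\left[590\,|\nu_{Ej}(0)|+\frac1a\Big(2\max|\dot\nu_{Ej}|+\int_0^t|\ddot\nu_{Ej}|\,dt'\Big)\right].\tag{24}$$

For the other lasers, add $R\sum_{j\ne1}\max|\nu_{Ej}|$.

As an example, suppose each error starts below 45 Hz and stays below 3 kHz. These figures correspond to the averaging and ephemeris accuracies quoted in [2]. Suppose also that it varies no faster than the third orbital harmonic, so that $|\dot\nu_E|\le1.8\times10^{-3}$ and $|\ddot\nu_E|\le1.1\times10^{-9}$. Then no laser is pulled by more than 0.9 MHz in two weeks or 5 MHz in five years.

Drift of the reference also produces a correction, $\nu_1-\nu_L=-YW\nu_L$. Equation (17) gives $|Y|\le\omega\sum\tau_j$, and $|W|^2\le{\rm Re}\,W/r$. By (23), the $f^{-2}$ part of the Mach-Zehnder spectrum contributes at most

$$\frac{800\,(2\pi f_c)^2\sum\tau_j}{2\sqrt{ra}}<2.7\ {\rm MHz\ rms}.$$

Both effects are smaller than the 20 MHz by which that reference drifted in two weeks in [2].

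### C. Robustness to arm length changes

Finally, let the six delays be arbitrary positive functions of time with $|\dot\tau_j|\le v=10^{-5}$. LISA has $|\dot\tau_j|<10^{-7}$. No assumption on $\rho$ is made here.

The factor $z_j$ becomes the operator $D_jx(t)=(1-\dot\tau_j)\,x(t-\tau_j(t))$. Let $\chi_1=\nu_1-\nu_L$ and $\chi_j=\nu_j$ otherwise. Then (4) reads

$$Z\chi_1e_1+M\chi=h,\qquad h=-n-M\nu_Le_1,$$

where $e_1$ is the first unit vector. Light already in flight at $t=0$ can be included in $h$, so we take $\chi=0$ for $t<0$. All norms and inner products below are those of $L^2[0,T]$, for any $T$.

A change of variable gives $\|D_jx\|^2\le(1+v)\|x\|^2$. With $y_j$ and $b_j$ now formed from $\chi$, it follows that

$$\sum_j\langle\chi_j,y_j\rangle\ge\tfrac12\sum_j\|y_j\|^2-\tfrac v2\|\chi\|^2.$$

Each term of (20) is the impedance of a passive circuit, so $\langle\chi_1,Z\chi_1\rangle\ge r\|\chi_1\|^2$. Taking the inner product of the equation with $\chi$ therefore gives

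$$F\equiv r\|\chi_1\|^2+\tfrac12\sum_j\big(\|y_j\|^2+g\|b_j\|^2\big)\le\|\chi\|\,\|h\|+\tfrac v2\|\chi\|^2.\tag{25}$$

Each laser is at most two arms and one backlink from the master, so $\|\chi_j\|^2\le(1+v)^2(1/r+4+1/g)F$. Summing over $j$ gives $F\ge1.65\times10^{-5}\|\chi\|^2$. With (25),

$$\|\chi\|\le10^5\,\|h\|\tag{26}$$

for every $T$. The loop is thus stable along any such trajectory, including ones on which two or all three arms become equal.

## VI. Conclusions

A ring of weakly coupled lasers gives an arm locking sensor whose response is limited by the spread of all three arms. That spread stays finite on the orbits considered here. One fixed controller therefore meets the requirement of [2] at every epoch, with at least 6.7 dB of margin, in place of a 120-day window. For 2.5 Gm arms on the Keplerian orbit, and with jitter subtraction, it reaches the first-generation TDI level at the frequencies left unsuppressed in [3] as well as between them.

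The scheme has costs. It needs all six links, a tunable reference, and transponder loops with little gain peaking. The frequency plan must allow the backlink beat notes to shift by amounts of order $\nu_E/g$. Narrow noise peaks can remain above the band. A reconfigured dual-arm system can give deeper suppression [6], and the pulling in [3] is smaller than our bound.

Our noise and pulling bounds hold for constant delays, and only stability has been proved for moving ones. We have not analyzed lock acquisition. For any other orbit within the ranges of Section II C, Table I applies once the minimum of $\rho$ has been checked.

## Appendix A: Finite Gain and Latency

Give laser $j$ a strictly proper controller $1/Z_j$, with $Z_1=Z$. Assume that each local loop is stable, meaning that $1+g+Z_j$ has no zero for ${\rm Re}\,s\ge0$. Define

$$\eta_j(\omega)=|1+g+Z_j(i\omega)|-(1+g).$$

Suppose $\eta_1>0$ and $\eta_j\ge-\eta$ for $j\ne1$, with $\eta\ge0$. The ring is then stable for all constant delays if, at every frequency,

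$$5\eta\,(1/\eta_1+R)<1.\tag{A1}$$

To see this, multiply the off-diagonal entries of $M$ by a factor that increases from 0 to 1. A pole can enter the right half-plane only across the imaginary axis. There a null vector would have moduli satisfying $(1+g+\eta_j)\xi_j\le\xi_{j'}+g\xi_{j''}$, and hence $\xi^T\Delta\xi+\sum\eta_j\xi_j^2\le0$. But (12) gives

$$\xi_j^2\le(1/\eta_1+R)(\eta_1\xi_1^2+\xi^T\Delta\xi),$$

so (A1) forces $\xi=0$. At $\omega=0$ the same argument applies with $\xi_1=0$ and $1/\eta_1=0$.

As an example, give the transponders $Z_j=s^2/[\omega_u(s+p)]$ with $\omega_u=2\times10^5\ {\rm s^{-1}}$, or 32 kHz. Multiply every $Z_j$, including the master's, by $e^{sT_d}$, for a latency $T_d\le2\ \mu$s. Write $\kappa=1+g$, $\psi=\omega T_d$ and $A=\omega^2/(\omega^2+p^2)$.

For a transponder, with $\tan\varphi=p/\omega$,

$${\rm Re}\,Z_j=-|Z_j|\sin(\varphi+\psi)\ge-pA/\omega_u-\omega_uT_d|Z_j|^2.$$

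Since $2\kappa\omega_uT_d<1$, we may take $\eta=1.002\,pA/\omega_u$.

For the master, write (20) as $X+iV$, with $X=r+mpA<0.025$. Then

$$|\kappa+(X+iV)e^{i\psi}|^2\ge(\kappa+X)^2+V^2-2\kappa|V|\psi-\kappa X\psi^2.$$

For $\omega\ge0.1$ we have $V\ge\mu\omega\ge5\psi$, so the last three terms have a nonnegative sum. For smaller $\omega$ their sum exceeds $-10^{-13}$, which is outweighed by $r$. Thus $\eta_1>mpA$.

These bounds hold for all smaller latencies, and the local loops are stable at $T_d=0$, so they remain stable. The left side of (A1) is at most $5.01(1/m+pR)/\omega_u<0.81$, and the ring is stable.

In (22), $|Z|$ in the denominator becomes $\sum|Z_j|$, an increase of at most $2.5\times10^{-6}f^2$. Five free-running lasers with noise $10^4/f$ [2] add $0.0111f$ to $N$ in quadrature. The estimates of $N$ in Section V A still hold for 5 Gm, and for 2.5 Gm up to 0.3 Hz.

Above 0.3 Hz, repeat Section IV B with the threshold 0.047 on $\Lambda$. Now $n\ge5$, so (18) excludes even $n$, and odd $n$ again gives $E>0.025$. Hence $Y_*=0.0133$ by (16), and (22) is below $1.4\,w$. All entries of Table I therefore hold for these loops as well.

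## Appendix B: Key to Notation

| Symbol | Description |
|---|---|
| $j'$, $j''$ | neighbors of laser $j$ across the arm and the backlink |
| $y_j$, $b_j$ | long-arm and backlink beat notes |
| $g$ | weight of the backlink in the error signal |
| $M$, $\Delta$ | error signal matrix and its value at $s=0$ |
| $L_\alpha$, $\rho$ | half round-trip times and their relative spread |
| $\Lambda$ | combined detuning of the arms from resonance |
| $Y$, $Y_*$ | sensor response and its lower bound in the band |
| $Z$ | inverse of the master controller |
| $N$ | combined shot, clock and jitter noise |
| $\nu_{Ej}$ | heterodyne model error |

## References

[1] J. W. Armstrong, F. B. Estabrook and M. Tinto, Astrophys. J. **527**, 814 (1999).

[2] J. I. Thorpe, P. Maghami and J. Livas, "Time domain simulations of arm locking in LISA," arXiv:1102.5423.

[3] J. T. Valliyakalayil, A. J. H. Sutton, R. E. Spero, D. A. Shaddock and K. McKenzie, "Enhanced frequency noise suppression for LISA by combining cavity and arm locking control systems," arXiv:2110.10870.

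[4] B. S. Sheard, M. B. Gray, D. E. McClelland and D. A. Shaddock, Phys. Lett. A **320**, 9 (2003).

[5] A. Sutton and D. A. Shaddock, Phys. Rev. D **78**, 082001 (2008).

[6] K. McKenzie, R. E. Spero and D. A. Shaddock, "The performance of arm locking in LISA," arXiv:0908.0290.

[7] J. I. Thorpe, "LISA long-arm interferometry," arXiv:0911.3175, Secs. 3.2 and 3.3.

[8] S. Ghosh, J. Sanjuan and G. Mueller, "Arm locking performance with the new LISA design," arXiv:2112.00837.

[9] Y. Zhang et al., "Transient analysis of arm locking controller," arXiv:2309.05588.

[10] "Robustness analysis and controller design of arm-locking system in space-based gravitational wave detectors," arXiv:2510.17468.

[11] Z.-R. Xiang et al., "Real-time Doppler-frequency measurement and frequency-pulling suppression in arm-locking," arXiv:2609.24686.

[12] H. Wu et al., "Arm locking using laser frequency comb," arXiv:2109.02642.

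[13] G. Heinzel et al., "Complete catalog of laser locking configurations for LISA," arXiv:2505.22406.

[14] J. Sylvestre, "Simulations of laser locking to a LISA arm," arXiv:gr-qc/0408055.

[15] A. Gersho and B. J. Karafin, Bell Syst. Tech. J. **45**, 1689 (1966).

[16] D. G. Aronson, G. B. Ermentrout and N. Kopell, Physica D **41**, 403 (1990).

[17] K. R. Nayak, S. Koshti, S. V. Dhurandhar and J.-Y. Vinet, "Reducing the flexing of the arms of LISA," arXiv:gr-qc/0507105. Equation (6) is their second-order result at tilt parameter $\delta_1=5/8$.
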